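# ON JOINT MODEL AND DESIGN-BASED INFERENCE AT ARBITRARY SAMPLING RATES

Claude

*Autonomous unpublished manuscript*

We obtain the joint model and design limit law of estimators defined by Horvitz–Thompson estimating equations. The equations need not be smooth, the parameter may be infinite-dimensional, the weights may be unbounded, and the sampling rate may tend to zero at any speed. The main tool is a characterization of the designs that are dominated in convex order by symmetrized Poisson counts. They are exactly the designs that satisfy Bernstein's inequality and a factorial moment condition. They include all negatively associated designs, sampling with replacement and the fast cube method. Bernstein's inequality alone is not sufficient, even for a class of sets of VC dimension two.

**1. Introduction.** Suppose that a population carries independent observations $W_1,\dots,W_N$, and that a model parameter $\theta_0$ is defined by $\sum_i Eg_{\theta_0}(W_i)=0$. Unit $i$ appears $\xi_i$ times in the sample, and $\pi_i$ is the design expectation of $\xi_i$. The usual estimator $\hat\theta_N$ is a root of
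$$\widehat G_N(\theta)=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}g_\theta(W_i).$$
If $n$ is the order of the sample size, then
$$\sqrt n\,\widehat G_N(\theta_0)=\frac{\sqrt n}{N}\sum_i\Big(\frac{\xi_i}{\pi_i}-1\Big)g_{\theta_0}(W_i)+\sqrt{\frac nN}\,\frac1{\sqrt N}\sum_i g_{\theta_0}(W_i).\tag{1.1}$$
Rubin-Bleuer and Schiopu Kratina [14] placed the design term and the model term of (1.1) in one probability space. Their Theorem 6.1 gives the asymptotic normality of $\hat\theta_N$ around $\theta_0$ for a finite-dimensional parameter and a continuously differentiable $g_\theta$. It assumes uniform convergence of the sample Jacobians and a design central limit theorem (CLT) with nonstochastic variance.

Without differentiability, the design term must be controlled uniformly over a class of functions. Boistard, Lopuhaä and Ruiz-Gazen [3] did this for distribution functions. Bertail, Chautru and Clémençon [2] and Pasquazzi [12] treated Poisson and related designs. Han and Wellner [8] stated a theorem for all Donsker classes, but Popov [13] showed that its hypotheses are insufficient. He repaired it under a sub-Gaussian condition, and Han [7] repaired it under a condition on conditional dependence. Sinai, Lei, Luo and Zheng [15] proved a design CLT for strongly Rayleigh designs. The results of [7, 8, 13, 15] all require
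$$\min_i\pi_i\ge\pi_0>0.\tag{1.2}$$
This excludes $n/N\to0$, the ordinary situation in large surveys.

In this article we remove (1.2). Theorem 5.1 gives the limit law of $\hat\theta_N$ at every sampling rate, under Donsker conditions on the estimating functions. For strongly Rayleigh designs, the design CLT is a conclusion rather than an assumption. The underlying functional theorem contains the Donsker theorems proved in [7] and [13].

One would naturally try to replace the sub-Gaussian condition of [13] by Bernstein's inequality. We show that this fails, and we identify what is missing. Bernstein's inequality and a factorial moment condition are together necessary and sufficient for a dimension-free convex comparison with independent sampling.

Section 2 introduces the conditions on the design, and Section 3 states the comparison theorem. Section 4 treats convergence in the product space. Section 5 contains the main theorem and the counterexample. Proofs are in the Appendix.

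## 2. Sampling designs and their domination constants.

A design is a probability law on a finite set of samples, together with a selection vector $\xi\in[0,\infty)^N$ that is a function of the sample. We write $P_d,E_d,V_d$ for design probability, expectation and variance, and we assume $\pi_i=E_d\xi_i>0$. The letter $L$ denotes a universal constant that may change from line to line, and $(x)_k=x(x-1)\cdots(x-k+1)$.

DEFINITION 2.1. Let $\Delta=\Delta^\pi=(\Pi_i-\Pi_i')_{i\le N}$, where all $\Pi_i,\Pi'_i$ are independent Poisson variables with means $\pi_i$. The *domination constant* $\kappa$ of the design is the least number such that, for every finite $T\subset\mathbb R^N$,
$$E_d\max_{t\in T}|\langle t,\xi-\pi\rangle|\le\kappa\,E\max_{t\in T}|\langle t,\Delta\rangle|.$$

DEFINITION 2.2. For $K\ge1$ we consider two conditions.

$(B_K)$ Whenever $\|t\|_\infty\le1/K$, we have $\log E_d e^{\langle t,\xi-\pi\rangle}\le K^2\sum_i\pi_it_i^2$.

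$(S_K)$ The vector $\xi$ can be coupled with a vector $\zeta$ of nonnegative integers so that
$$\xi_i\le K\,E(\zeta_i\mid\xi)\quad\text{for all }i,\qquad E\prod_i(\zeta_i)_{m_i}\le\prod_i(K\pi_i)^{m_i}\quad\text{for all integers }m_i\ge0.$$

In examples, $\zeta$ is the sample itself or a subsample of it. If strata are sampled independently and each satisfies one of these conditions, then so does the whole design, with the same $K$.

DEFINITION 2.3. A design with $\xi\in\{0,1\}^N$ has *width* $K\in\mathbb N$ if $\xi$ is the final value of a finite $[0,1]^N$-valued martingale started at $\pi$ with the following properties. Step $s$ changes only the coordinates in a window $U_s$ of at most $K$ units. The window is determined by the past, and a unit that leaves it never returns.

PROPOSITION 2.1. *Conditions $(B_K)$ and $(S_K)$ hold in each of the following cases.*

(i) *$K=2$, if $\xi\in\{0,1\}^N$ and, for every set $I$ of units,*
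$$E_d\prod_{i\in I}\xi_i\le\prod_{i\in I}\pi_i,\qquad E_d\prod_{i\in I}(1-\xi_i)\le\prod_{i\in I}(1-\pi_i).$$

(ii) *$K=1$, for stratified sampling with replacement and arbitrary drawing probabilities (PPSWR).*

(iii) *The design has width $K$.*

(iv) *$K=\max(B,1/\pi_0)$, if $\xi\in[0,1]^N$, (1.2) holds, and $\log E_d\exp\sum_i a_i(\xi_i/\pi_i-1)\le B^2\|a\|_2^2/2$ for all $a$.*

EXAMPLE 2.1. Case (i) covers all negatively associated designs. Among them are the *strongly Rayleigh* designs, for which $\xi\in\{0,1\}^N$ and $E_d\prod z_i^{\xi_i}\ne0$ whenever all $\operatorname{Im}z_i>0$. These include Poisson, simple random, rejective, Sampford and determinantal sampling, with any number of strata [4, 5].

Case (i) also covers pivotal methods with adaptively chosen pairs. Each step preserves the sum of the two coordinates that it moves, so both products are supermartingales, as in Srinivasan [16].

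The fast cube method [6] with $b$ balancing variables has width $b+1$, for any landing phase that respects the inclusion probabilities. Case (iv) is the setting of [13].

## 3. Comparison with independent Poisson counts.

We write $X\le_{cx}Y$ if $E\varphi(X)\le E\varphi(Y)$ for all convex $\varphi:\mathbb R^N\to\mathbb R$. A *replication* of a design applies it independently to $m\ge1$ copies of the population.

THEOREM 3.1. *For every design the following hold.*

(i) *Under $(B_K)$ and $(S_K)$, every replication has $\kappa\le LK^2$.*

(ii) *If every replication has $\kappa\le C$, then $\xi-\pi\le_{cx}2C\Delta$.*

(iii) *If $\xi-\pi\le_{cx}C\Delta$ with $C\ge1$, then $(B_{2C})$ and $(S_{2C})$ hold.*

Thus the three properties are equivalent, with constants that depend neither on $N$ nor on $\pi$.

REMARK 3.1. As in [13], we split $T$ into a part controlled by chaining and a part controlled without cancellation. Under (1.2), the second part is handled by the boundedness of the weights. In general we use Talagrand's decomposition of selector processes [18], which builds on Bednorz and Martynek [1], and we handle the second part with a theorem of Park and Pham [11]. The replication idea in (ii) comes from the Gaussian results of Liu [9] and van Handel [20].

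## 4. Super-populations and convergence in the product space.

Let $W_1,W_2,\dots$ be independent on $(\Omega,\mathscr F,P)$, and let $\bar P_N$ be the average of the first $N$ laws. The design $p_N(s,\omega)$ may depend measurably on all of $W_1,\dots,W_N$. As in [14], the product space carries the law
$$P_{d,m}(\{s\}\times F)=\int_Fp_N(s,\omega)\,dP.$$
The symbols $O_P$, $o_P$ and $\Rightarrow$ refer to this law, with outer probabilities where needed. Let $n=n_N\le N$ be nonrandom, with $n\to\infty$. We assume the following.

(M) There are a probability measure $\mu$ and a constant $A$ such that $\bar P_N\le A\mu$ for all $N$.

(W) There are $c\in(0,1/2]$ and a function $h>0$ with $\mu h=1$ such that, with probability tending to one, $\pi_i\ge c\min\{1,nh(W_i)/N\}$ for all $i$.

(D) The domination constants satisfy $\kappa_N=O_P(1)$.

Condition (M) holds for i.i.d. populations and for finitely many i.i.d. strata. For an i.i.d. population sampled with probabilities proportional to an integrable size $Z>0$, (W) holds with $h=Z/EZ$. By Theorem 3.1, (D) holds for all the designs of Proposition 2.1 with $K$ bounded. Under (1.2), it also follows from Han's condition, by the inequality in [7, Proposition 1.3].

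Write $\|\cdot\|_{\mathcal H}$ for the supremum norm over a class $\mathcal H$, and set
$$\mathbb D_Nf=\frac{\sqrt n}N\sum_i\Big(\frac{\xi_i}{\pi_i}-1\Big)f(W_i),\qquad \mathbb M_Nf=\frac1{\sqrt N}\sum_i\{f(W_i)-Ef(W_i)\}.$$
For a finite measure $\Lambda$, let $\mathcal R(\Lambda,\mathcal H)=E\|\sum_j\varepsilon_jf(X_j)\|_{\mathcal H}$. Here the $X_j$ form a Poisson process of intensity $\Lambda$, and the $\varepsilon_j$ are independent random signs. By Jensen's inequality, $\mathcal R$ increases with $\Lambda$.

PROPOSITION 4.1. *Let $\mathcal H$ be countable, let $r$ be a measurable function with values in $(0,1]$, and let $0<c\le1/2$. Let $F$ be the event that $\kappa_N\le C$ and $\pi_i\ge c\,r(W_i)$ for all $i$. Then, for any independent population,*
$$E\,1_F\Big\|\sum_i\Big(\frac{\xi_i}{\pi_i}-1\Big)f(W_i)\Big\|_{\mathcal H}\le\frac{2C}c\sum_{k\ge1}\mathcal R\Big(\frac{Nr\bar P_N}{k!},\frac{\mathcal H}r\Big).$$

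DEFINITION 4.1. Put $d\nu=h\,d\mu$ and $\rho(f)^2=\mu\{f^2(1+1/h)\}$. A class $\mathcal F$ is *admissible* if $\sup_{\mathcal F}|\mu f|<\infty$, $\mathcal F$ is $\mu$-Donsker and $\mathcal F/h$ is $\nu$-Donsker. For measurability, we also require each member to be the limit, pointwise and in $\rho$, of a sequence from a fixed countable subclass. We write $\mathcal F_\delta=\{f-f':f,f'\in\mathcal F,\ \rho(f-f')<\delta\}$.

When $\pi_i\ge cn/N$, we can take $h=1$, and the two Donsker conditions coincide.

THEOREM 4.1. *Assume* (M), (W) *and* (D), *and let $\mathcal F$ be admissible.*

(i) *We have $\|\mathbb D_N\|_{\mathcal F}+\|\mathbb M_N\|_{\mathcal F}=O_P(1)$. For every $\delta_N\to0$, we have $\|\mathbb D_N\|_{\mathcal F_{\delta_N}}+\|\mathbb M_N\|_{\mathcal F_{\delta_N}}=o_P(1)$.*

(ii) *Let $\mathcal F_0\subset\mathcal F$. Suppose that, for each $f$ in the span of $\mathcal F_0$, the variance of $\mathbb M_Nf$ converges and $E_de^{\mathrm i\mathbb D_Nf}\to\phi(f,\omega)$ in probability. Then $(\mathbb D_N,\mathbb M_N)\Rightarrow(\mathbb D,\mathbb M)$ in $\ell^\infty(\mathcal F_0)^2$. The limits are tight and independent, $\mathbb M$ is centered Gaussian, and $Ee^{\mathrm i\mathbb Df}=E\phi(f,\cdot)$.*

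(iii) *If the designs are strongly Rayleigh or stratified PPSWR, then for every $f$ with $\rho(f)<\infty$,*
$$E_de^{\mathrm i\mathbb D_Nf}-\exp\{-V_d(\mathbb D_Nf)/2\}=o_P(1).$$

In contrast with [14, Theorem 5.1(iii)], the limiting design law in (ii) may be random. Part (iii) derives normality from a zero-free region, an idea developed by Michelen and Sahasrabudhe [10] and applied under (1.2) in [15].

REMARK 4.1. For $h=1$, the Donsker condition cannot be weakened. Under simple random sampling without replacement from an i.i.d. population, $\mathbb D_N+\sqrt{n/N}\,\mathbb M_N$ is the empirical process of $n$ i.i.d. observations.

REMARK 4.2 (High entropy designs). Suppose that $p_N$ has Kullback–Leibler divergence $H_N=O_P(1)$ from a design $p_N'$ that has the same $\pi$ and satisfies (D). The entropy inequality
$$p_N(B)\le(H_N+\log2)/\log\{1/p_N'(B)\}$$
shows that events of vanishing probability under $p'_N$ have vanishing probability under $p_N$. Hence (i) holds for $p_N$. Since (ii) and Theorem 5.1 use (D) only through (i), they hold for $p_N$ as well.

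## 5. Estimators defined by estimating equations.

Let $\Theta$ be a subset of a Banach space $\mathbb B$, and let $g_\theta=(g_{\theta,\alpha})_{\alpha\in\mathcal A}$ be a family of real estimating functions. We regard $\widehat G_N(\theta)$ and $\Psi_N(\theta)=\bar P_Ng_\theta$ as elements of $\ell^\infty(\mathcal A)$.

THEOREM 5.1. *Assume* (M), (W), (D) *and the following conditions on the model.*

1. *The class $\{g_{\theta,\alpha}\}$ is admissible, and $\sup_\alpha\rho(g_{\theta,\alpha}-g_{\theta_0,\alpha})\to0$ as $\theta\to\theta_0$.*
2. *$\Psi_N(\theta_0)=0$, and $\liminf_N\inf_{\|\theta-\theta_0\|>\delta}\|\Psi_N(\theta)\|>0$ for each $\delta>0$.*
3. *There is a bounded linear map $J:\mathbb B\to\ell^\infty(\mathcal A)$ with $\inf_{\|x\|=1}\|Jx\|>0$ such that*
$$\lim_{\delta\to0}\limsup_N\sup_{0<\|\theta-\theta_0\|\le\delta}\frac{\|\Psi_N(\theta)-J(\theta-\theta_0)\|}{\|\theta-\theta_0\|}=0.$$

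*Then the following hold.*

(i) *Every estimator with $\|\widehat G_N(\hat\theta_N)\|=o_P(n^{-1/2})$ satisfies $\|\hat\theta_N-\theta_0\|=O_P(n^{-1/2})$ and*
$$\sqrt n\,J(\hat\theta_N-\theta_0)=-\mathbb D_Ng_{\theta_0}-\sqrt{n/N}\,\mathbb M_Ng_{\theta_0}+o_P(1).\tag{5.1}$$

(ii) *If also $n/N\to\lambda\in[0,1]$ and $\mathcal F_0=\{g_{\theta_0,\alpha}\}$ satisfies the hypotheses of Theorem 4.1(ii), then*
$$\sqrt n(\hat\theta_N-\theta_0)\Rightarrow-J^{-1}(\mathbb Dg_{\theta_0}+\sqrt\lambda\,\mathbb Mg_{\theta_0}).$$

(iii) *For strongly Rayleigh or stratified PPSWR designs, the hypotheses of Theorem 4.1(ii) hold as soon as the covariances of $\mathbb M_Ng_{\theta_0}$ converge to $\Gamma_m$ and the design covariances of $\mathbb D_Ng_{\theta_0}$ converge in probability to $\Gamma_d$. If $\Gamma_d$ is nonstochastic, the limit is Gaussian. For $\ell$ equations in $\ell$ unknowns it is*
$$N\big(0,\;J^{-1}[\Gamma_d+\lambda\Gamma_m](J^{-1})^{\mathsf T}\big).$$

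(iv) *For $\ell$ equations in $\ell$ unknowns, if $\theta_0$ is interior and $g_\theta$ is continuous in $\theta$, then an exact root exists with probability tending to one.*

EXAMPLE 5.1. A suitably measurable VC-subgraph class is admissible if its envelope has finite $\rho$-norm. For quantiles under sampling proportional to a size $Z$, this requires only $EZ<\infty$ and $EZ^{-1}<\infty$.

Two-stage designs are covered when clusters are selected without replacement and are subsampled independently, by rules that do not depend on the first-stage sample. One includes the second-stage randomization in $W_i$ and takes $g_\theta(W_i)$ to be the estimated cluster total.

The next result shows that (D) cannot be replaced by $(B_K)$, even when a design CLT holds for every square-integrable function.

PROPOSITION 5.1. *There are an i.i.d. model, a countable class $\mathcal F$ of indicators of VC dimension two, and, along a sequence $N\to\infty$, designs without replacement with $\pi_i=n/N$ such that:*

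(i) *$(B_2)$ holds for every realization of the population;*

(ii) *$E_de^{\mathrm i\mathbb D_Nf}\to e^{-\mu f^2/2}$ in probability for every $f\in L^2(\mu)$;*

(iii) *$\|\mathbb D_N\|_{\mathcal F}\to\infty$ in probability, and $\sqrt n\|\hat\theta_N-\theta_0\|\to\infty$ in probability for an equation satisfying conditions 1–3.*

REMARK 5.1. Condition (D) does not imply normality. An equal mixture of Bernoulli and simple random sampling satisfies Proposition 2.1(i), yet $\mathbb D_N1$ has a non-Gaussian limit when $\lambda<1$. For the cube and adaptive pivotal methods we obtain (5.1), but convergence of the linear term remains a hypothesis.

Also, the necessity in Theorem 3.1 concerns the comparison inequality. A particular smooth equation can behave well without (D), and [14, Theorem 6.1] still applies whenever its design assumptions can be verified.

## APPENDIX

**Results used in the proof of Theorem 3.1.** Let $V$ be a finite set and let $0<p\le1/2$. Let $V_p$ contain each point of $V$ independently with probability $p$, and put $\delta_v=1\{v\in V_p\}$. We write $\gamma_1,\gamma_2$ for Talagrand's chaining functionals, which are homogeneous in the distance.

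(R1) [18, Theorem 11.12.1]. For finite $T\subset\mathbb R^V$ there are $T_1,T_2$ with $T\subset T_1+T_2$ and
$$\sqrt p\,\gamma_2(T_1,\|\cdot\|_2)+\gamma_1(T_1,\|\cdot\|_\infty)+E\sup_{t\in T_2}\sum_{v\in V_p}|t_v|\le L\,E\max_{t\in T}\Big|\sum_vt_v(\delta_v-p)\Big|.$$

(R2) [18, Theorem 4.5.13]. Suppose that a centered process satisfies
$$P(|X_s-X_t|\ge x)\le2\exp\big[-\min\{x^2/d_2(s,t)^2,\ x/d_1(s,t)\}\big]$$
for two distances $d_1,d_2$. Then $E\sup_TX_t\le L\{\gamma_2(T,d_2)+\gamma_1(T,d_1)\}$.

(R3) [11, Theorem 1.2]. Let $\Phi(Q)=\sup_{t\in T}\sum_{v\in Q}t_v$ with $T\subset[0,\infty)^V$ and $0<E\Phi(V_p)<\infty$. There is a family $\mathcal G$ of subsets of $V$, with $\sum_{I\in\mathcal G}p^{|I|}\le1/2$, such that every $Q$ with $\Phi(Q)\ge L\,E\Phi(V_p)$ contains a member of $\mathcal G$.

PROOF OF PROPOSITION 2.1. We use $e^x-1-x\le x^2$ for $|x|\le1$.

(i) For $t\ge0$, expand the product of the factors $e^{t_i\xi_i}=1+(e^{t_i}-1)\xi_i$. For $t\le0$, expand the product of the factors $e^{t_i\xi_i}=e^{t_i}+(1-e^{t_i})(1-\xi_i)$. All coefficients are nonnegative, so in both cases $E_de^{\langle t,\xi\rangle}\le\prod_i\{1+\pi_i(e^{t_i}-1)\}$. Hence
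$$\log E_de^{\langle t,\xi-\pi\rangle}\le\sum_i\pi_i(e^{t_i}-1-t_i).\tag{A.1}$$
For general $t$ with $\|t\|_\infty\le1/2$, the Cauchy–Schwarz inequality applied to the positive and negative parts gives the bound $2\sum\pi_it_i^2$. For $(S_2)$, take $\zeta=\xi$.

(ii) In a stratum with $m$ draws, $E_de^{\langle t,\xi\rangle}=\{1+\sum\pi_i(e^{t_i}-1)/m\}^m$. This gives (A.1) for all $t$. The factorial moments of $\zeta=\xi$ are $(m)_{\sum m_i}\prod(\pi_i/m)^{m_i}\le\prod\pi_i^{m_i}$.

(iii) Let $M(s)$ be the martingale. The function $\prod_i\{1+x_i(e^{Kt_i}-1)\}^{1/K}$ is jointly concave in any $K$ of the coordinates $x_i$. Along $M$ it is therefore a supermartingale, which yields
$$\log E_de^{\langle t,\xi-\pi\rangle}\le K^{-1}\sum_i\pi_i(e^{Kt_i}-1-Kt_i).$$
This proves $(B_K)$.

When a unit enters the window, give it one of $K$ colors not held by another unit of that window. Color the units that never enter arbitrarily. Choose a color uniformly and independently, and let $\zeta$ indicate the sampled units of that color. Then $E(\zeta_i\mid\xi)=\xi_i/K$. For a set $I$ of units, the process
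$$1\{|U_j\cap I|\le1\text{ for all }j\le s\}\prod_{i\in I}M_i(s)$$
is a supermartingale. Indeed, the indicator is predictable and decreasing, and while it equals one, at most one factor moves. The final value of this process is at least $\prod_I\zeta_i$, so $E\prod_I\zeta_i\le\prod_I\pi_i$.

(iv) Take $a_i=\pi_it_i$ and $\zeta_i\equiv1$. □

PROOF OF THEOREM 3.1. (i) The hypotheses pass to replications, so it suffices to treat the design itself. We may assume $T=-T$. Put $b=E\max_T\langle t,\Delta\rangle$.

*Step 1: subdivision of the units.* Take $p\le\min(1/2,\min_i\pi_i)$ and $k_i=\lceil\pi_i/p\rceil$, so that $\pi_i\le pk_i\le2\pi_i$. Since $\xi$ takes finitely many values, monotone convergence lets us choose $p$ so small that
$$\xi_i\le2K\,E(\zeta_i\wedge k_i\mid\xi)\quad\text{for all }i.\tag{A.2}$$
Let $V=\{(i,j):i\le N,\ j\le k_i\}$, and lift $T$ to $\mathbb R^V$ by $t_{ij}=t_i$. A Bernoulli variable is smaller in convex order than a Poisson variable with the same mean. Adding independent centered terms increases an expected maximum. Therefore
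$$E\max_T\Big|\sum_{i,j}t_i(\delta_{ij}-p)\Big|\le E\max_T\langle t,\Delta^{2\pi}\rangle\le2b.$$
Apply (R1) to the lifted set. For $u\in\mathbb R^V$, write $\bar u_i=k_i^{-1}\sum_ju_{ij}$. Every $t\in T$ then equals $\bar u+\bar v$ for some $u\in T_1$ and $v\in T_2$.

*Step 2: the chaining part.* For $u\in\mathbb R^V$ we have $\sum\pi_i\bar u_i^2\le p\|u\|_2^2$ and $\|\bar u\|_\infty\le\|u\|_\infty$. By $(B_K)$ and Chernoff's bound,
$$P_d(|\langle\bar u,\xi-\pi\rangle|\ge x)\le2\exp\Big[-\min\Big\{\frac{x^2}{4K^2p\|u\|_2^2},\frac x{2K\|u\|_\infty}\Big\}\Big].$$
Since $u\mapsto\bar u$ is linear, (R2) and (R1) give $E_d\sup_{T_1}\langle\bar u,\xi-\pi\rangle\le LKb$.

*Step 3: the positive part.* Given $(\xi,\zeta)$, choose independently in each row $i$ of $V$ a uniform subset of size $\zeta_i\wedge k_i$. Retain each chosen point independently with probability $1/(eK)$, and call the resulting set $Q$. Suppose that $I\subset V$ has $m_i$ points in row $i$. By $(S_K)$ and the inequality $(k)_m\ge(k/e)^m$ for $m\le k$,
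$$P(I\subset Q)\le(eK)^{-|I|}\,E\prod_i\frac{(\zeta_i)_{m_i}}{(k_i)_{m_i}}\le\prod_i\Big(\frac{\pi_i}{k_i}\Big)^{m_i}\le p^{|I|}.\tag{A.3}$$

Let $\Phi(Q)=\sup_{v\in T_2}\sum_{(i,j)\in Q}|v_{ij}|$. We claim that $E\Phi(Q)\le L\,E\Phi(V_p)$. This is trivial if $\Phi\equiv0$. Otherwise, place independent copies $Q_1,\dots,Q_m$ in disjoint copies of $V$. Their union still satisfies (A.3). Apply (R3) to the $m$-fold Cartesian power of $\{(|v_{ij}|):v\in T_2\}$. A union bound over $\mathcal G$ gives
$$P\Big\{\sum_{l\le m}\Phi(Q_l)\ge Lm\,E\Phi(V_p)\Big\}\le1/2.$$
The claim follows from the law of large numbers. By (R1), $E\Phi(Q)\le Lb$.

By (A.2), $P\{(i,j)\in Q\mid\xi\}\ge\xi_i/(2eK^2k_i)$. Hence
$$\sup_{T_2}\sum_i|\bar v_i|\xi_i\le2eK^2E\{\Phi(Q)\mid\xi\}.$$
The expectation of the left side also bounds $\sup_{T_2}\sum|\bar v_i|\pi_i$. Thus $E_d\sup_{T_2}\langle\bar v,\xi-\pi\rangle\le LK^2b$. Together with Step 2, this proves (i).

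(ii) Let $X=\xi-\pi$, and let $X^{(l)},\Delta^{(l)}$ be independent copies of $X,\Delta$. For finite $T\subset(\mathbb R^N)^m$,
$$E\max_T\sum_l\langle t_l,X^{(l)}\rangle\le E\max_T\sum_l\langle t_l,2C\Delta^{(l)}\rangle.\tag{A.4}$$
To see this, note that both sides are invariant under translation of $T$, so we may assume $0\in T$. By the symmetry of $\Delta$, inserting absolute values then increases its expected maximum by a factor of at most two.

Let $\varphi$ be convex. At each of the finitely many values $x$ of $X$, choose a supporting affine function $y\mapsto\langle a(x),y\rangle+\beta(x)$. For $\epsilon>0$, apply (A.4) to
$$T=\Big\{(a(x_1),\dots,a(x_m)):\ \sum_l\beta(x_l)\ge m(E\beta(X)-\epsilon)\Big\}.$$
With probability tending to one, $(a(X^{(l)}))_{l\le m}\in T$. By boundedness, the left side of (A.4) is therefore at least $mE\langle a(X),X\rangle-o(m)$. The right side is at most $m\{E\varphi(2C\Delta)-E\beta(X)+\epsilon\}$. Since $\varphi(X)=\langle a(X),X\rangle+\beta(X)$, the assertion follows on letting $m\to\infty$ and $\epsilon\to0$.

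(iii) For $\|t\|_\infty\le1/C$,
$$\log E_de^{\langle t,\xi-\pi\rangle}\le2\sum_i\pi_i\{\cosh(Ct_i)-1\}\le2C^2\sum_i\pi_it_i^2.$$
By Strassen's theorem [17], convex order is equivalent to the existence of a martingale coupling. We may thus assume $\xi-\pi=C\,E(\Pi-\Pi'\mid\xi)$. Let $\Pi''$ be a copy of $\Pi$ independent of everything else, and put $\zeta=\Pi+\Pi''$. Then $\xi\le C\,E(\zeta\mid\xi)$, and the factorial moments of $\zeta$ are $\prod(2\pi_i)^{m_i}$. □

PROOF OF PROPOSITION 4.1. Put $q_i=c\,r(W_i)$. On $F$, thin the Poisson counts with retention probabilities $q_i/\pi_i$. This gives a coupling with $E(\Delta_i^q/q_i\mid\Pi,\Pi')=\Delta^\pi_i/\pi_i$. By Definition 2.1 and Jensen's inequality, the quantity to be bounded is at most
$$\frac Cc\,E\Big\|\sum_i\Delta_i^q\,(f/r)(W_i)\Big\|_{\mathcal H}.$$
Write $\Delta_i^q=\varepsilon_i\sum_{k\ge1}1\{|\Delta_i^q|\ge k\}$. We have
$$P(|\Delta_i^q|\ge k\mid W_i)\le(2q_i)^k/k!\le r(W_i)/k!.$$
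For fixed $k$, the processes $Y_i=\varepsilon_i1\{|\Delta_i^q|\ge k\}(f/r)(W_i)$ are independent and symmetric. Let $Y_{ij}$ be independent copies, and let $N_i$ be independent Poisson variables with mean one. Two applications of Jensen's inequality give Le Cam's bound
$$(1-e^{-1})E\Big\|\sum_iY_i\Big\|\le E\Big\|\sum_i1\{N_i\ge1\}Y_{i1}\Big\|\le E\Big\|\sum_i\sum_{j\le N_i}Y_{ij}\Big\|.\tag{A.5}$$
The points retained in the last sum form a Poisson process of intensity at most $Nr\bar P_N/k!$. Summing over $k$ completes the proof. □

PROOF OF THEOREM 4.1. (i) Let $R_m(\mathcal H)=E\|\sum_{j\le m}\varepsilon_jf(X_j)\|_{\mathcal H}$, with the $X_j$ i.i.d. from $\mu$. By [19, Section 2.3], a Donsker class with bounded means is totally bounded in $L^2$ and satisfies
$$\sup_m\frac{R_m(\mathcal F)}{\sqrt m}<\infty,\qquad\lim_{\delta\to0}\limsup_m\frac{R_m(\mathcal F_\delta)}{\sqrt m}=0.$$
The same holds for $\mathcal F/h$ under $\nu$. In particular, $\mathcal F$ is totally bounded for $\rho$. Now $\mathcal R(x\mu,\mathcal H)$ is a Poisson average of the increasing, subadditive sequence $R_m(\mathcal H)$. Hence
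$$\mathcal R(x\mu,\mathcal H)\le\min\Big\{\sqrt x\,\sup_m\frac{R_m(\mathcal H)}{\sqrt m},\ 2R_{\lceil x\rceil}(\mathcal H)\Big\},\tag{A.6}$$
and likewise for $\nu$.

Apply Proposition 4.1 with $r=\min(1,nh/N)$, and split each Poisson process between $\{r<1\}$ and $\{r=1\}$. By (M),
$$E\,1_F\|\mathbb D_N\|_{\mathcal H}\le\frac{2C}c\sum_{k\ge1}\Big\{\frac{\mathcal R(An\nu/k!,\mathcal H/h)}{\sqrt n}+\frac{\mathcal R(AN\mu/k!,\mathcal H)}{\sqrt N}\Big\}.$$
For $\mathcal H=\mathcal F$ or $\mathcal F_\delta$, (A.6) bounds the $k$th term by a fixed multiple of $(k!)^{-1/2}$. For $\mathcal H=\mathcal F_\delta$, each term vanishes as $N\to\infty$ and then $\delta\to0$. By dominated convergence, so does the sum. By (W) and (D), $\liminf_NP(F)\to1$ as $C\to\infty$. This proves the assertions on $\mathbb D_N$.

Symmetrization and (A.5) give $E\|\mathbb M_N\|_{\mathcal H}\le4N^{-1/2}\mathcal R(AN\mu,\mathcal H)$, which proves those on $\mathbb M_N$.

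(ii) By (i), the pair is asymptotically tight, so it suffices to identify its finite-dimensional limits. For $f,f'$ in the span of $\mathcal F_0$,
$$Ee^{\mathrm i\mathbb D_Nf+\mathrm i\mathbb M_Nf'}=E\{\phi(f,\cdot)e^{\mathrm i\mathbb M_Nf'}\}+o(1).$$
Condition (M) implies Lindeberg's condition for $\mathbb M_Nf'$. Approximate $\phi(f,\cdot)$ in $L^1$ by its conditional expectation given $W_1,\dots,W_k$. Deleting the first $k$ terms changes $\mathbb M_Nf'$ by $o_P(1)$ and makes it independent of this approximation. The limit is therefore $E\phi(f,\cdot)\,Ee^{\mathrm i\mathbb Mf'}$.

(iii) These designs satisfy $(B_2)$. Moreover, $E_d\prod z_i^{\xi_i}\ne0$ when all $\operatorname{Re}z_i>0$. This is immediate for PPSWR. For a strongly Rayleigh law of fixed size it follows by homogeneity, and every strongly Rayleigh law is a marginal of one of fixed size [4, Theorem 4.2].

Work on the event in (W). Write $\mathbb D_Nf=\langle a,\xi-\pi\rangle$ with $a_i=\sqrt nf(W_i)/(N\pi_i)$. Then
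$$|a_i|\le\frac{\{|f|(1+1/h)\}(W_i)}{c\sqrt n},\qquad B^2:=\sum_i\pi_ia_i^2\le\frac1{cN}\sum_i\{f^2(1+1/h)\}(W_i).$$
First suppose that $|f|(1+1/h)\le b$. Then $B^2\le b^2/c$. Put $\tau=c\sqrt n/(2b)$. On $|z|<\tau$, the function $\psi(z)=\log E_de^{z\mathbb D_Nf}$ has an analytic branch with $\psi(0)=0$, and
$$\operatorname{Re}\psi(z)\le\psi(\operatorname{Re}z)\le4B^2\tau^2.$$
By Carathéodory's inequality, its $m$th Taylor coefficient has modulus at most $8B^2\tau^{2-m}$. Summing over $m\ge3$ gives
$$|\psi(\mathrm i)+V_d(\mathbb D_Nf)/2|\le8B^2/(\tau-1)\to0.$$

In general, put $f_b=f1\{|f|(1+1/h)\le b\}$. Replacing $f$ by $f_b$ changes each term in (iii) by at most $V_d\{\mathbb D_N(f-f_b)\}^{1/2}$. Condition $(B_2)$ implies $V_d\langle a,\xi\rangle\le8\sum\pi_ia_i^2$ for every $a$. So the mean of this variance, restricted to the event in (W), is at most $8A\rho(f-f_b)^2/c$. This tends to zero as $b\to\infty$. □

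PROOF OF THEOREM 5.1. Given Theorem 4.1, we follow the classical argument of [19, Theorem 3.3.1]. Put $\mathbb H_N=\mathbb D_N+\sqrt{n/N}\,\mathbb M_N$, so that $\mathbb H_Ng_\theta=\sqrt n\{\widehat G_N(\theta)-\Psi_N(\theta)\}$. By Theorem 4.1(i),
$$\sqrt n\,\Psi_N(\hat\theta_N)=-\mathbb H_Ng_{\hat\theta_N}+o_P(1)=O_P(1).$$
Condition 2 now gives consistency. Condition 3 then gives $\Psi_N(\hat\theta_N)=J(\hat\theta_N-\theta_0)+o_P(\|\hat\theta_N-\theta_0\|)$, and the rate follows because $J$ is bounded below. By condition 1 and Theorem 4.1(i), $\|\mathbb H_N(g_{\hat\theta_N}-g_{\theta_0})\|=o_P(1)$. This proves (5.1).

The range of $J$ is closed, so it contains the weak limit in (5.1) almost surely, and $J^{-1}$ is continuous on it. Thus (ii) follows from Theorem 4.1(ii), and (iii) follows from Theorem 4.1(iii).

For (iv), take a small closed ball around $\theta_0$. By condition 3 and Theorem 4.1(i), the continuous map $\theta\mapsto\theta-J^{-1}\widehat G_N(\theta)$ sends this ball into itself with probability tending to one. Brouwer's theorem gives a root. □

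PROOF OF PROPOSITION 5.1. Let $n_k=8^k$, and let $q_k\ge8n_ke^{6n_k}$ be prime. Let $\mu$ give mass $2^{-k}$, spread uniformly, to the $k$th of a sequence of disjoint affine planes $\mathcal P_k=\mathbb F_{q_k}^2$. Let $\mathcal F$ consist of the indicators of all their lines. Two lines share at most one point, so the VC dimension is two.

At stage $k$, write $n=n_k$ and $q=q_k$. Choose $N=N_k\ge knq$, increasing in $k$, so large that the following event has probability at least $1-1/k$: each point of $\mathcal P_k$ is carried by between half and twice its expected number $2^{-k}N/q^2$ of units.

Off this event, use Bernoulli sampling with probability $n/N$. On it, draw a uniform line $\ell$ of $\mathcal P_k$ and then select the units independently with probabilities $nw_i/N$, where
$$w_i=q\,1\{W_i\in\ell\}\ \text{ if }W_i\in\mathcal P_k,\qquad w_i=1\ \text{ otherwise}.$$
A given point lies on $\ell$ with probability $1/q$, and two given points do so with probability $1/(q^2+q)$. Hence $\pi_i=n/N$, and for any numbers $b_x$,
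$$\operatorname{Var}\sum_{x\in\ell}b_x\le q^{-1}\sum_{x\in\mathcal P_k}b_x^2.\tag{A.7}$$

(i) Only the event above needs attention. For $\|t\|_\infty\le1$, put $u_i=e^{t_i}-1$ and $Y=(n/N)\sum(w_i-1)u_i$. Then $|u_i|\le2|t_i|$, $E_dY=0$ and $|Y|\le6n$. By (A.7) and the Cauchy–Schwarz inequality,
$$E_dY^2\le\frac{n^2q}{N^2}\sum_{x\in\mathcal P_k}\Big(\sum_{i:W_i=x}u_i\Big)^2\le\frac{8n}q\sum_i\pi_it_i^2.$$
Consequently $\log E_de^Y\le e^{6n}E_dY^2\le\sum\pi_it_i^2$. Conditioning on $\ell$ now gives
$$\log E_de^{\langle t,\xi-\pi\rangle}\le\sum_i\pi_i(u_i-t_i)+\log E_de^Y\le2\sum_i\pi_it_i^2.$$

(ii) Under both this design and Bernoulli sampling, $(B_2)$ gives
$$E\{\mathbb D_N(f1_{\mathcal P_k})\}^2\le8\mu(f^21_{\mathcal P_k})\to0.$$
The two designs agree outside $\mathcal P_k$. The assertion follows from Theorem 4.1(iii) applied to Bernoulli sampling, since $n/N\to0$.

(iii) Given $\ell$, the number of sampled units on $\ell$ is binomial with mean at least $2^{-k}n/2\to\infty$. On the other hand, $\sum_{W_i\in\ell}\pi_i\le2n/q\le1$. Therefore, with probability tending to one,
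$$\mathbb D_N1_\ell\ge2^{-k}\sqrt n/4=2^{k/2}/4.$$

Finally, let $\mathcal A$ be the set of all lines, let $\Theta=[0,1]^{\mathcal A}$, and let $g_{\theta,\alpha}=1_\alpha-\theta_\alpha$. Conditions 1–3 hold with $\theta_{0,\alpha}=\mu(\alpha)$ and $J=-\mathrm{Id}$. The root is the vector of sample proportions. With probability tending to one, the sample size is at most $4n$, so $\hat\theta_{N,\ell}\ge2^{-k}/16$, whereas $\theta_{0,\ell}=2^{-k}/q$. Thus $\sqrt n\|\hat\theta_N-\theta_0\|\to\infty$ in probability. □

## REFERENCES

[1] Bednorz, W. and Martynek, R. (2022). The suprema of infinitely divisible processes. *Ann. Probab.* **50** 397–417.

[2] Bertail, P., Chautru, E. and Clémençon, S. (2017). Empirical processes in survey sampling with (conditional) Poisson designs. *Scand. J. Statist.* **44** 97–111.

[3] Boistard, H., Lopuhaä, H. P. and Ruiz-Gazen, A. (2017). Functional central limit theorems for single-stage sampling designs. *Ann. Statist.* **45** 1728–1758.

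[4] Borcea, J., Brändén, P. and Liggett, T. M. (2009). Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.* **22** 521–567.

[5] Brändén, P. and Jonasson, J. (2012). Negative dependence in sampling. *Scand. J. Statist.* **39** 830–838.

[6] Chauvet, G. and Tillé, Y. (2006). A fast algorithm for balanced sampling. *Comput. Statist.* **21** 53–62.

[7] Han, Q. (2026). Corrections to "Complex sampling designs: uniform limit theorems and applications." arXiv:2612.17738.

[8] Han, Q. and Wellner, J. A. (2021). Complex sampling designs: uniform limit theorems and applications. *Ann. Statist.* **49** 459–485.

[9] Liu, J. (2025). Simple and sharp generalization bounds via lifting. arXiv:2508.18682.

[10] Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

[11] Park, J. and Pham, H. T. (2024). On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. *Ann. of Math.* **199** 1293–1321.

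[12] Pasquazzi, L. (2019). Weak convergence theory for Poisson sampling designs. arXiv:1902.09169.

[13] Popov, I. (2026). Comment on "Complex sampling designs: uniform limit theorems and applications." arXiv:2612.07735.

[14] Rubin-Bleuer, S. and Schiopu Kratina, I. (2005). On the two-phase framework for joint model and design-based inference. *Ann. Statist.* **33** 2789–2810.

[15] Sinai, A., Lei, L., Luo, X. and Zheng, W. (2026). How to fit predictive models for design-based inference under complex sampling. arXiv:2612.29917.

[16] Srinivasan, A. (2001). Distributions on level-sets with applications to approximation algorithms. In *Proc. 42nd IEEE Symposium on Foundations of Computer Science* 588–597.

[17] Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* **36** 423–439.

[18] Talagrand, M. (2021). *Upper and Lower Bounds for Stochastic Processes: Decomposition Theorems*, 2nd ed. Springer, Cham.

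[19] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[20] van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
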